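\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{{\mathsf{Aff}}}
\newcommand{\Out}{{\mathsf{Out}}}
\newcommand{\GL}{{\mathsf{GL}}}
\newcommand{\SL}{{\mathsf{SL}}}
\newcommand{\ev}{{\mathsf{ev}}}
\newcommand{\ad}{{\mathsf{ad}}}
\newcommand{\rk}{{\mathsf{rank}}}
\newcommand{\Def}{{\mathfrak{D}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\numberwithin{equation}{section}

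\begin{document}

\title[Retracts of affine crystallographic groups]
{Is every polycyclic group a retract of an affine crystallographic group?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polynomial exterior forms turn triangular polynomial actions into affine
actions on a larger space. It follows that every torsionfree virtually
polycyclic group is a retract of the fundamental group of a closed
complete affine manifold. Thus Milnor's existence problem has a positive
solution up to a retraction. The same construction solves the
realization problem for complete affine structures in the negative. A
closed manifold with no complete affine structure may have a double
covering which admits one, and every nontrivial finite group occurs as a
group of mapping classes with no fixed point on a nonempty deformation
space.
\end{abstract}

\maketitle

\section{Introduction}

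Closed flat Riemannian manifolds are recognized by their fundamental
groups. A torsionfree group occurs exactly when it is finitely generated
and virtually abelian \cite{AuslanderKuranishi}. In particular a
torsionfree finite extension of such a group is again such a group.
Behind this lies a fixed point theorem: a finite group of mapping classes
of a flat torus preserves a flat metric, which is found by averaging.

For {\em complete affine manifolds,\/} the quotients of affine space
$\A^n$ by groups of affine transformations acting properly and freely,
each of these statements becomes a problem. The {\em existence
problem\/} is Milnor's question \cite{Milnor} whether every torsionfree
virtually polycyclic group is the fundamental group of a closed complete
affine manifold. The {\em realization problem\/} asks whether the class of
these fundamental groups is closed under torsionfree finite extensions.
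More generally it asks whether a finite group of mapping classes must fix
a point of the deformation space of complete affine structures
\cite{BauesCR,BauesDef}.

Benoist~\cite{Benoist} answered Milnor's question negatively with a
nilmanifold of dimension eleven (see also
Burde-Grunewald~\cite{BurdeGrunewald}). The general existence theorems
found afterwards give up affine geometry. Dekimpe-Igodt~\cite{DekimpeIgodt}
allow polynomial transformations, while Dekimpe~\cite{Dekimpe} and
Baues~\cite{BauesInfra} replace $\A^n$ by a nilpotent Lie group.

Here we keep affine geometry and enlarge the group by a split extension.
Our first result (Theorem~\ref{thm:retract}) is the following.
\begin{quote}
{\em For every torsionfree virtually polycyclic group $\Gamma$ there is a
finitely generated torsionfree nilpotent group $\Lambda$, on which
$\Gamma$ acts, such that $\Lambda\rtimes\Gamma$ is the fundamental group
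of a closed complete affine manifold.}
\end{quote}
Geometrically, every closed infrasolvmanifold is the base of a bundle of
nilmanifolds which has a section, and whose total space is a complete
affine manifold. So no property which passes to retracts can distinguish
the groups for which Milnor's question has a positive answer among all
torsionfree virtually polycyclic groups. It is classical that a finitely
generated torsionfree nilpotent group is a subgroup of one affine
crystallographic group (of unitriangular matrices) and a quotient of
another (a free nilpotent group). Neither of those maps splits in general.

The known results on the realization problem are positive. For the
two-torus, Baues and Goldman~\cite{BauesGoldman} identify the deformation
space with $\R^2$ and the mapping class action with the linear action of
$\SL(2,\Z)$, so that the Euclidean structure is a global fixed point.
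Lee~\cite{Lee}, extending Scheuneman~\cite{Scheuneman}, treated the
virtually three-step nilpotent groups. Baues~\cite{BauesCR,BauesDef}
showed that realizing a finite extension is equivalent to finding a fixed
point, and established fixed points for further classes of manifolds. We
know of no earlier example in which they fail to exist. Our second result
(Corollaries~\ref{cor:double} and~\ref{cor:nielsen}) supplies such
examples.
\begin{quote}
{\em There is a closed infranilmanifold which is not homotopy equivalent
to any closed complete affine manifold, although it is doubly covered by
one. For every nontrivial finite group $\Phi$ there is a complete affine
nilmanifold on whose deformation space $\Phi$ acts by mapping classes,
such that every proper subgroup of $\Phi$ has a fixed point and $\Phi$ has
none.}
\end{quote}
Thus the existence of a complete affine structure is not an invariant of
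commensurability. Nor is it determined by the unipotent shadow of a
polycyclic group (Corollary~\ref{cor:shadow}).\\

Both results rest on one construction. An abelian extension of a simply
transitive unipotent affine group acts by maps
\begin{equation*}
(x,a)\longmapsto \big(gx,\; ga+c_g(x)\big)
\end{equation*}
with $c_g$ polynomial, and the usual difficulty is to make $c_g$ affine
(see Burde~\cite{Burde} for central extensions). We replace the coordinate
$a$ by a polynomial function $s$ with $s(x)=a$. The action on $s$ is then
affine. The price is a redundancy in $s$, which has to be absorbed by a
group of affine transformations acting freely. Such a group appears once
$s$ is allowed to be an exterior form of even degree. It is the vector
space of forms of odd degree, acting through the operator $d+\iota_x$,
where $\iota_x$ is contraction with the radial vector field centered at
$x$.

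This operator is familiar from equivariant cohomology and from
Witten~\cite{Witten}, and its square is computed by Cartan's formula.
Lowering degrees by adding variables recalls the linearization trick of
Higman~\cite{Higman} and the reduction theorem of
Bass-Connell-Wright~\cite{BCW}. The relevance of reductive automorphism
groups to affine structures goes back to Auslander~\cite{Auslander} and is
developed in \cite{BauesDef}.

Our manifolds have large dimension, and we make no attempt to minimize it.
We do not address Auslander's conjecture that every affine
crystallographic group is virtually polycyclic (see \cite{DDGS}).

\section{Generalities on crystallographic actions}

Regard the group $\Aff(n)$ of affine transformations of $\A^n$ as a
subgroup of $\GL(n+1,\R)$. A {\em crystallographic action\/} of a discrete
group $\Delta$ is a homomorphism $\rho:\Delta\to\Aff(n)$ defining a proper
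action with compact quotient. If $\Delta$ is torsionfree, the quotient is
a closed complete affine manifold, and every such manifold arises in this
way. The {\em deformation space\/} $\Def_c(\Delta)$ is the space of
$\Aff(n)$-conjugacy classes of crystallographic actions. The group
$\Out(\Delta)$ of homotopy mapping classes acts on it by precomposition.

We shall use the following consequence of the theory of cohomological
dimension \cite[Chapter VIII]{Brown}. If a virtually polycyclic group
$\Delta$ acts properly on a contractible manifold $Y$, then
\begin{equation}\label{eq:dimension}
\dim Y\;\ge\;\rk(\Delta),
\quad\text{with equality if and only if $\Delta\backslash Y$ is compact.}
\end{equation}
Here $\rk(\Delta)$ is the Hirsch rank.

\subsection*{Affine models}
Algebraic groups are linear and need not be connected. Let $k$ be $\Q$ or
$\R$. Every algebraic group over $k$ has a Levi decomposition
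\begin{equation*}
H=U\rtimes T
\end{equation*}
over $k$, with $U$ unipotent and $T$ reductive \cite{Mostow}. We identify
$H/T$ with $U$. Representations of reductive groups are completely
reducible, so a reductive subgroup of $\Aff(n)$ fixes a point of $\A^n$.
The orbits of a unipotent algebraic subgroup of $\Aff(n)$ are closed and
contractible.

An {\em affine model\/} of $H=U\rtimes T$ is an algebraic action of $H$ by
affine transformations of an affine space $W$, together with a point
$o\in W$, all defined over $k$, such that $T$ fixes $o$ and $U(\C)$ acts
simply transitively on $W(\C)$. The orbit map $H/T\to W$ is then an
isomorphism of varieties over $k$.

\subsection*{Algebraic hulls}
Polycyclic groups enter through the following theorem. For its proof see
\cite{BauesInfra,BauesGrunewald}, which build on Mostow's construction of
the algebraic hull \cite[Chapter IV]{Raghunathan}.

\begin{proposition}\label{prop:hull}
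Let $\Gamma$ be a torsionfree virtually polycyclic group. There are an
algebraic group $H=U\rtimes T$ over $\Q$ and an embedding
$\Gamma\subset H(\Q)$ such that $\Gamma\cap H(\Z)$ has finite index in
$\Gamma$, and $\Gamma$ acts properly with compact quotient on
$H(\R)/T(\R)=U(\R)$. Every closed infrasolvmanifold with fundamental group
$\Gamma$ is diffeomorphic to $\Gamma\backslash U(\R)$.
\end{proposition}

In the same way, a simply connected solvable Lie group embeds in a real
algebraic group $U\rtimes T$ so as to act simply transitively on $U(\R)$
\cite{Dekimpe,BauesInfra}.

\subsection*{Bundles of nilmanifolds}
Suppose that a discrete group $\Theta$ acts properly with compact quotient
on a manifold $Y$. Suppose that it also acts by automorphisms on a simply
connected nilpotent Lie group $N$, preserving a lattice $\Lambda$. Then
$\Lambda\rtimes\Theta$ acts on $N\times Y$ by
\begin{equation}\label{eq:bundle}
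(\lambda,\theta):\;(u,y)\longmapsto\big(\lambda\,\theta(u),\;\theta y\big).
\end{equation}
This action is proper. Indeed, if $(\lambda,\theta)$ moves a given compact
set so as to meet itself, then $\theta$ lies in a finite set, and for each
$\theta$ so does $\lambda$. The quotient is compact, since any point can be
moved into a fixed compact set by adjusting first $y$ and then $u$. If
$\Theta$ is torsionfree, the quotient is a bundle over
$\Theta\backslash Y$ with fiber $\Lambda\backslash N$, and $\{1\}\times Y$
defines a section.

\begin{lemma}\label{lem:lattice}
Let $H$ be an algebraic group over $\Q$, and let $\Gamma\subset H(\Q)$ be
a subgroup in which $\Gamma\cap H(\Z)$ has finite index. Suppose that $H$
acts by automorphisms on a unipotent group $K$, algebraically over $\Q$.
Then $\Gamma$ preserves a lattice $\Lambda$ of $K(\R)$ which is contained
in $K(\Q)$.
\end{lemma}

\begin{proof}
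In a rational representation, an arithmetic group preserves a lattice
\cite[\S 7]{Borel}. Taking the sum of finitely many translates, we find a
$\Gamma$-invariant additive lattice $\mathcal L$ in the rational Lie
algebra of $K$. Let $\Lambda$ be the group generated by
$\exp\mathcal L$. It is $\Gamma$-invariant.

Represent $K$ faithfully over $\Q$ by unitriangular $r\times r$ matrices.
The entries of the elements of $\exp\mathcal L$ have a common denominator
$m$, so those of the elements of $\Lambda$ have the common denominator
$m^r$. Hence $\Lambda$ is discrete. It is Zariski dense in $K$, and
therefore cocompact \cite[Chapter II]{Raghunathan}.
\end{proof}

\section{Polynomial forms on affine space}

\subsection*{The operator $d+\iota_x$}
Let $W$ be an affine space and $A$ a vector space, both of finite
dimension over a field of characteristic zero. Fix an integer $m\ge0$. In
affine coordinates $t_i$ on $W$, let $\Omega$ be the span of the
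$A$-valued polynomial forms
\begin{equation}\label{eq:forms}
f\,dt_{i_1}\wedge\dots\wedge dt_{i_q},\qquad \deg f+q\le m.
\end{equation}
This is a finite-dimensional space which does not depend on the
coordinates. Write $\Omega=\Omega^+\oplus\Omega^-$, according as $q$ is
even or odd.

For $x\in W$, let $\xi_x$ be the radial vector field $t\mapsto t-x$ and
let $\iota_x$ be interior multiplication by $\xi_x$. Put
\begin{equation*}
\D_x:=d+\iota_x .
\end{equation*}
This operator preserves $\Omega$ and reverses parity. Since $\xi_x$ is an
affine function of $x$, so is $\D_x$. Let $\ev_x:\Omega^+\to A$ assign to
a form the value at $x$ of its component of degree zero.

\begin{lemma}\label{lem:exact}
For every $x\in W$ the sequence
\begin{equation*}
0\longrightarrow\Omega^-\xrightarrow{\;\D_x\;}\Omega^+
\xrightarrow{\;\ev_x\;}A\longrightarrow0
\end{equation*}
is exact.
\end{lemma}

\begin{proof}
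Use coordinates centered at $x$. Let $\Omega_j$ be the span of the forms
\eqref{eq:forms} with $f$ homogeneous and $\deg f+q=j$, so that
$\Omega=\Omega_0\oplus\dots\oplus\Omega_m$. Both $d$ and $\iota_x$
preserve each $\Omega_j$. By Cartan's formula,
\begin{equation*}
\D_x^2=d\,\iota_x+\iota_x\,d
\end{equation*}
is the Lie derivative along $\xi_x$, which is multiplication by $j$ on
$\Omega_j$. Thus for $j\ge1$ the operator $\D_x$ maps the odd part of
$\Omega_j$ isomorphically onto the even part. The remaining summand
$\Omega_0=A$ consists of the constant functions, and $\ev_x$ is the
projection onto it.
\end{proof}

\subsection*{Linearization}
Let a group $G$ act affinely on $W$ and linearly on $A$. Then $G$ acts
linearly on $\Omega^\pm$, by pushing forms forward and acting on their
values. An affine map $g$ carries $\xi_x$ to $\xi_{gx}$, and therefore
\begin{equation}\label{eq:natural}
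g\,\D_x=\D_{gx}\,g,\qquad g\,\ev_x=\ev_{gx}\,g .
\end{equation}

\begin{lemma}\label{lem:linearize}
Suppose that $G$ acts on $W\times A$ by
\begin{equation}\label{eq:triangular}
g:\;(x,a)\longmapsto\big(gx,\;ga+c_g(x)\big),
\end{equation}
where each $c_g:W\to A$ is a polynomial of degree at most $m$. Put
$b_g:=c_g\circ g^{-1}\in\Omega^+$. Then
\begin{equation}\label{eq:affine}
(v,g):\;(x,s)\longmapsto\big(gx,\;gs+b_g+\D_{gx}v\big)
\end{equation}
defines an action of $\Omega^-\rtimes G$ on $W\times\Omega^+$ by affine
transformations. The map
\begin{equation*}
p:W\times\Omega^+\longrightarrow W\times A,\qquad
p(x,s):=(x,\ev_x s),
\end{equation*}
is surjective and equivariant with respect to $\Omega^-\rtimes G\to G$,
and $\Omega^-$ acts simply transitively on each of its fibers.
\end{lemma}

\begin{proof}
For fixed $(v,g)$ the right side of \eqref{eq:affine} is an affine
function of $(x,s)$.

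Since \eqref{eq:triangular} is an action,
$c_{gh}(x)=g\,c_h(x)+c_g(hx)$. Substituting $x=(gh)^{-1}t$ gives
$b_{gh}=g\,b_h+b_g$. By \eqref{eq:natural}, applying first $(w,h)$ and
then $(v,g)$ takes $(x,s)$ to
\begin{equation*}
\big(ghx,\;ghs+b_{gh}+\D_{ghx}(v+gw)\big).
\end{equation*}
So \eqref{eq:affine} is an action. Furthermore
\begin{equation*}
\ev_{gx}\big(gs+b_g+\D_{gx}v\big)=g\,\ev_xs+c_g(x),
\end{equation*}
which is the equivariance of $p$. The other assertions restate
Lemma~\ref{lem:exact}.
\end{proof}

\subsection*{Example}
When $W$ is a line, $\Omega^+$ consists of the polynomials $s(t)$ of
degree at most $m$. The form $f(t)\,dt\in\Omega^-$ acts by
\begin{equation*}
\big(x,\,s(t)\big)\longmapsto\big(x,\;s(t)+(t-x)f(t)\big),
\end{equation*}
and Lemma~\ref{lem:exact} is division by $t-x$ with remainder. In higher
dimensions $1$-forms alone would not act freely, because of the relations
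between the functions $t_i-x_i$. The forms of higher degree account for
these relations, and $d$ does so in an affinely invariant way.

\section{Retracts of complete affine manifolds}

\subsection*{Abelian extensions}
We apply Lemma~\ref{lem:linearize} to one abelian layer of a unipotent
group at a time. All groups, modules and maps in the next two statements
are algebraic and defined over $k$.

\begin{proposition}\label{prop:step}
Let $H=U\rtimes T$, and let $A\subset U$ be an abelian subgroup which is
normal in $H$. If $H/A=(U/A)\rtimes T$ has an affine model, then there is
a finite-dimensional $H$-module $V$ such that
$V\rtimes H=(V\rtimes U)\rtimes T$ has an affine model.
\end{proposition}

\begin{proof}
Let $(W,o)$ be an affine model of $H/A$. The exponential map identifies
$A$ with its Lie algebra $\fa$, so $A$ is an $H$-module under conjugation.
Choose a $T$-invariant linear complement $\fm$ to $\fa$ in the Lie algebra
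$\fu$ of $U$. The composition
\begin{equation*}
\exp\fm\longrightarrow U/A\longrightarrow W
\end{equation*}
is an isomorphism of varieties. Its inverse $\tau:W\to U$ satisfies
$\tau(hx)=h\,\tau(x)\,h^{-1}$ for $h\in T$.

Identify $W\times A$ with $H/T$ by $(x,a)\mapsto a\,\tau(x)\,T$. For
$h\in H$ define $c_h(x)\in A$ by
\begin{equation*}
h\,\tau(x)\,T=c_h(x)\,\tau(hx)\,T .
\end{equation*}
Since $h\,a\,\tau(x)\,T=(hah^{-1})\,h\,\tau(x)\,T$, the action of $H$ on
$H/T$ takes the form \eqref{eq:triangular}. The map
$(h,x)\mapsto c_h(x)$ is a morphism of varieties, so the degree of $c_h$
is bounded by some $m$ independent of $h$. Also $c_h=0$ for $h\in T$.

Let $V=\Omega^-$. Formula \eqref{eq:affine} is an algebraic affine action
of $V\rtimes H$ on $W\times\Omega^+$, and $T$ fixes $(o,0)$. On complex
points, $U$ acts simply transitively on $W\times A$, and $V$ acts simply
transitively on the fibers of $p$. Hence the unipotent group $V\rtimes U$
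acts simply transitively on $W\times\Omega^+$.
\end{proof}

\begin{thm}\label{thm:algebraic}
For every $H=U\rtimes T$ there is a unipotent group $K$, on which $H$ acts
by automorphisms, such that $K\rtimes H=(K\rtimes U)\rtimes T$ has an
affine model.
\end{thm}

\begin{proof}
Use induction on the derived length of $U$. If $U$ is trivial, a point is
an affine model. Otherwise let $A$ be the last nontrivial term of the
derived series of $U$. It is abelian and normal in $H$. By induction,
$K_0\rtimes(H/A)$ has an affine model for some unipotent group $K_0$.

Let $H$ act on $K_0$ through $H/A$. Then $A$ commutes with $K_0$, so it is
normal in $K_0\rtimes H$, with quotient $K_0\rtimes(H/A)$.
Proposition~\ref{prop:step} provides a module $V$ for $K_0\rtimes H$ such
that
\begin{equation*}
V\rtimes(K_0\rtimes H)=(V\rtimes K_0)\rtimes H
\end{equation*}
has an affine model. Take $K=V\rtimes K_0$.
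\end{proof}

\subsection*{The existence theorem}

\begin{thm}\label{thm:retract}
Let $\Gamma$ be a torsionfree virtually polycyclic group. There is a
finitely generated torsionfree nilpotent group $\Lambda$, on which
$\Gamma$ acts by automorphisms, such that $\Lambda\rtimes\Gamma$ is the
fundamental group of a closed complete affine manifold $\hat M$.

If $M$ is a closed infrasolvmanifold with fundamental group $\Gamma$, then
$\hat M$ is a smooth bundle of nilmanifolds over $M$ which has a section.
\end{thm}

\begin{proof}
Embed $\Gamma$ in $H(\Q)$ as in Proposition~\ref{prop:hull}, and apply
Theorem~\ref{thm:algebraic} with $k=\Q$. The affine model of $K\rtimes H$
identifies a real affine space with $K(\R)\times U(\R)$, on which
$K(\R)\rtimes H(\R)$ acts as in \eqref{eq:bundle}. By
Lemma~\ref{lem:lattice}, $\Gamma$ preserves a lattice $\Lambda$ in
$K(\R)$. The group $\Lambda\rtimes\Gamma$ is torsionfree, and acts
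properly with compact quotient. This quotient $\hat M$ is a complete
affine manifold. It is a bundle with section over
$\Gamma\backslash U(\R)\cong M$, with fiber $\Lambda\backslash K(\R)$.
\end{proof}

Milnor also asked whether every simply connected solvable Lie group acts
simply transitively by affine transformations. Benoist's example shows
that this fails, and again it holds up to a retraction.

\begin{corollary}
For every simply connected solvable Lie group $S$ there is a simply
connected nilpotent Lie group $N$, on which $S$ acts, such that
$N\rtimes S$ acts simply transitively by affine transformations on an
affine space.
\end{corollary}

\begin{proof}
Embed $S$ in a real algebraic group $U\rtimes T$ so that it acts simply
transitively on $U(\R)$. Apply Theorem~\ref{thm:algebraic} with $k=\R$ and
put $N=K(\R)$. Then $N\rtimes S$ acts simply transitively on
$N\times U(\R)$.
\end{proof}

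\section{Finite groups of mapping classes}

\subsection*{A torus bundle over Benoist's nilmanifold}
Benoist~\cite{Benoist} constructed a nilpotent Lie algebra $\fh$ over $\Q$,
of dimension $11$ and nilpotency class $10$, such that $\fh\otimes\R$ has
no faithful representation of dimension $12$. From now on $H$ denotes the
corresponding unipotent group, and $\Gamma\subset H(\Q)$ is any lattice of
$H(\R)$. A crystallographic action of $\Gamma$ would extend to a simply
transitive affine action of $H(\R)$ on $\A^{11}$ \cite{FGH}. Therefore
\begin{equation}\label{eq:benoist}
\text{$\Gamma$ has no crystallographic action.}
\end{equation}
For this group a single application of Proposition~\ref{prop:step} is
enough.

\begin{lemma}\label{lem:torus}
There is a rational $H$-module $V$ such that $V\rtimes H$ has an affine
model over $\Q$.
\end{lemma}

\begin{proof}
Let $\fh^1=\fh$ and $\fh^{j+1}=[\fh,\fh^j]$. Then $\dim\fh/\fh^j=j$ for
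$2\le j\le11$. Since $\fh^5/\fh^6$ is one-dimensional,
\begin{equation*}
[\fh^5,\fh^5]=[\fh^5,\fh^6]\subset\fh^{11}=0 .
\end{equation*}
By Proposition~\ref{prop:step} it suffices to find an affine model for the
group with the five-dimensional Lie algebra $\fq=\fh/\fh^5$.

The bracket pairs the plane $\fq/\fq^2$ with the line $\fq^2/\fq^3$, with
values in the line $\fq^3/\fq^4$. So $\fq$ has generators $e_1,e_2$ with
$[e_2,\fq^2]\subset\fq^4$. Put $e_{i+1}=[e_1,e_i]$ for $i=2,3,4$. As
$\fq^4$ is central, the Jacobi identity gives
\begin{equation*}
[e_2,e_4]=[[e_2,e_1],e_3]+[e_1,[e_2,e_3]]=0 .
\end{equation*}
It follows that $e_1,\dots,e_5$ is a basis, and that the only further
bracket which may be nonzero is $[e_2,e_3]\in\Q\,e_5$. Hence
$\delta(e_i)=i\,e_i$ defines an invertible derivation of $\fq$.

The affine representation $X\mapsto(\ad\,X,\,\delta X)$ of $\fq$ on itself
is by nilpotent matrices, so it integrates to an algebraic action of the
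unipotent group. Since $\delta$ is invertible, the orbit of the origin is
open and its stabilizer is finite, hence trivial. The orbit is also
closed, so the action is simply transitive.
\end{proof}

Fix such a module $V$ and a $\Gamma$-invariant lattice
$\Lambda\subset V(\Q)$. Then $\Lambda\rtimes\Gamma$ has a crystallographic
action, and $V\ne0$ by \eqref{eq:benoist}.

\subsection*{Twisting the fiber}
Let $\Phi$ be a finite group, possibly trivial, and let
$\Theta=\Gamma\times\Phi$ act on $\Lambda$ through $\Gamma$. Let $R$ be a
free abelian group of finite rank with an action of $\Theta$, such that
$R\otimes\Q$ is completely reducible. Define
\begin{equation*}
\Delta_R:=(\Lambda\otimes R)\rtimes\Theta .
\end{equation*}

\begin{thm}\label{thm:twist}
The group $\Delta_R$ has a crystallographic action if and only if $R$
contains a nonzero vector fixed by $\Theta$.
\end{thm}

\begin{proof}
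Suppose that $R^\Theta\neq0$. By complete reducibility
$V(\R)\otimes R=V(\R)\oplus V'$ as $\Theta$-modules. Let $W$ be the real
affine space of the model of $V\rtimes H$. Then $V(\R)\rtimes\Theta$ acts
affinely on $W$, with $\Phi$ acting trivially, and $V'\rtimes\Theta$ acts
affinely on $V'$. Together these give an affine action of $\Delta_R$ on
\begin{equation*}
V'\times W\;\cong\;\big(V(\R)\otimes R\big)\times H(\R).
\end{equation*}
It has the form \eqref{eq:bundle}, so it is crystallographic.

Now suppose that $R^\Theta=0$ and that $\rho:\Delta_R\to\Aff(n)$ is
crystallographic. We shall find an affine subspace on which $\Gamma$ acts
crystallographically. In the rest of the proof, real algebraic groups are
identified with their groups of real points.

Let $B$ and $C$ be the Zariski closures of $\rho(\Lambda\otimes R)$ and
$\rho(\Gamma)$. The first is abelian and the second nilpotent. So each is
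the direct product of its subgroups of semisimple and of unipotent
elements \cite[Chapter 7]{Wehrfritz}:
\begin{equation*}
B=B_s\times B_u,\qquad C=C_s\times C_u .
\end{equation*}
Both $C$ and $\rho(\Phi)$ normalize $B_s$ and $B_u$, and $\rho(\Phi)$
centralizes $C$. The connected group $C_u$ centralizes $B_s$, by the
rigidity of diagonalizable groups. Put
\begin{equation*}
T:=C_s\,\rho(\Phi),\qquad L:=B_s\,T,\qquad N:=B_u\,C_u .
\end{equation*}
Then $T$ and $L$ are reductive, $N$ is unipotent, $L$ normalizes $N$, and
$T$ centralizes $C_u$. Moreover $\rho(\Delta_R)\subset NL$. Write
$\fn=\fb_u+\fc_u$ for the Lie algebra of $N$.

\medskip\noindent\emph{$N$ is transitive:}
Let $o\in\A^n$ be a fixed point of $L$. The orbit $No$ is a contractible
manifold which is invariant under $NL$, so $\Delta_R$ acts properly on it.
By \eqref{eq:dimension}, $\dim No\ge\rk(\Delta_R)=n$. As $No$ is closed,
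$No=\A^n$.

\medskip\noindent\emph{$T$ fixes no nonzero vector of $\fb_u$:}
Assign to $\lambda\in\Lambda\otimes R$ the logarithm of the unipotent part
of $\rho(\lambda)$. This map is additive and $\Theta$-equivariant, and its
image spans $\fb_u$. Thus $\fb_u$ is a quotient of the $\Theta$-module
$V(\R)\otimes R$. Since $\Theta$ acts unipotently on $V$, every
composition factor of this module is a composition factor of
$R\otimes\R$. By hypothesis none of these is trivial.

The subspace $\fb_u^T$ is invariant under $T$ and $C_u$, hence under
$\Theta$. The action of $\Theta$ on it is by elements of $C_u$, so all its
composition factors are trivial. Therefore $\fb_u^T=0$.

\medskip\noindent\emph{The fixed set of $T$ has dimension at most $11$:}
Taking unipotent parts defines a homomorphism $\Gamma\to C_u$ with Zariski
dense image. It extends to a surjection $H(\R)\to C_u$
\cite[Chapter II]{Raghunathan}, so $\dim\fc_u\le11$. Since $T$ is
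reductive,
\begin{equation*}
\fn^T=\fb_u^T+\fc_u^T=\fc_u .
\end{equation*}
The fixed set $F$ of $T$ is an affine subspace through $o$. Since $N$ is
transitive, the tangent space of $\A^n$ at $o$ is a quotient of $\fn$ as a
$T$-module. Its $T$-invariants form the tangent space of $F$, which is
thus a quotient of $\fn^T$. Hence $\dim F\le 11$.

\medskip\noindent\emph{Conclusion:}
The subspace $F$ is invariant under $T$ and $C_u$, hence under
$\rho(\Gamma)$. So $\Gamma$ acts properly on $F$ by affine
transformations. Since $\rk(\Gamma)=11$, \eqref{eq:dimension} implies that
$\dim F=11$ and that $\Gamma\backslash F$ is compact. This contradicts
\eqref{eq:benoist}.
\end{proof}

\subsection*{The realization problem}
Three choices of $R$ give the remaining results stated in the
introduction.

\begin{corollary}\label{cor:double}
There is a closed infranilmanifold $M$ which is not homotopy equivalent to
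any closed complete affine manifold, but is doubly covered by a
nilmanifold with a complete affine structure.
\end{corollary}

\begin{proof}
Since $\Gamma$ maps onto $\Z$, there is a nontrivial character
$\chi:\Gamma\to\{\pm1\}$. Let $\Phi$ be trivial, and let $\Gamma$ act on
$R=\Z$ by $\chi$. Let $\sigma$ be the automorphism $(v,h)\mapsto(-v,h)$ of
the nilpotent Lie group $G=V(\R)\rtimes H(\R)$. Then $\Delta_R$ is a
torsionfree cocompact lattice in $G\rtimes\langle\sigma\rangle$, so
$M=\Delta_R\backslash G$ is an infranilmanifold. By
Theorem~\ref{thm:twist}, its fundamental group has no crystallographic
action. The subgroup $\Lambda\rtimes\ker\chi$ has index two and is a
lattice in $G$. By Lemma~\ref{lem:torus}, the corresponding covering has a
complete affine structure.
\end{proof}

\begin{corollary}\label{cor:nielsen}
Let $\Phi$ be a nontrivial finite group. There are a closed complete
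affine nilmanifold, with fundamental group $\Delta$, and an embedding
$\Phi\subset\Out(\Delta)$, such that a subgroup $\Psi\subset\Phi$ fixes a
point of $\Def_c(\Delta)$ if and only if $\Psi\ne\Phi$.
\end{corollary}

\begin{proof}
Let $R$ be the augmentation ideal of $\Z[\Phi]$, with $\Gamma$ acting
trivially. Put $\Delta=(\Lambda\otimes R)\rtimes\Gamma$, which is a
torsionfree nilpotent group. The group $\Phi$ acts on $\Delta$ through its
faithful action on $R$. The space $V_\Gamma$ of coinvariants of $V(\Q)$ is
nonzero, because $V\neq0$ is unipotent. Since $V_\Gamma\otimes R$ is a
summand of $H_1(\Delta;\Q)$, the group $\Phi$ embeds in $\Out(\Delta)$.

For $\Psi\subset\Phi$, the rank of $R^\Psi$ is $[\Phi:\Psi]-1$. By
Theorem~\ref{thm:twist}, $\Delta\rtimes\Psi$ has a crystallographic action
if and only if $\Psi\ne\Phi$. Taking $\Psi$ trivial gives the nilmanifold.

It remains to see that $\Delta\rtimes\Psi$ has a crystallographic action
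exactly when $\Psi$ has a fixed point. This is a special case of
\cite{BauesCR}, and we recall the argument. The restriction to $\Delta$ of
a crystallographic action of $\Delta\rtimes\Psi$ represents a fixed point.
Conversely, suppose that $\Psi$ fixes the class of $\rho$. The pairs
$(\psi,g)\in\Psi\times\Aff(n)$ with
\begin{equation*}
g\,\rho(\gamma)\,g^{-1}=\rho(\psi\gamma)\quad\text{for all $\gamma\in\Delta$}
\end{equation*}
form a real algebraic group. It is an extension of $\Psi$ by the
centralizer $Z$ of $\rho(\Delta)$. The fixed set of an element of $Z$ is a
$\Delta$-invariant affine subspace, so by \eqref{eq:dimension} it is empty
or all of $\A^n$. Thus $Z$ acts freely, has no nontrivial reductive
subgroup, and is unipotent. A Levi decomposition splits the extension, and
so extends $\rho$ to a crystallographic action of $\Delta\rtimes\Psi$.
\end{proof}

\begin{corollary}\label{cor:shadow}
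There is a torsionfree polycyclic group in which no subgroup of finite
index has a crystallographic action, although the unipotent radical of its
algebraic hull acts simply transitively by affine transformations.
\end{corollary}

\begin{proof}
Let $\Phi$ be trivial. Let $\Gamma$ act on $R=\Z^2$ through a surjection
onto the cyclic group generated by a hyperbolic element of $\SL(2,\Z)$. A
subgroup of finite index in $\Delta_R$ contains
$(r\Lambda\otimes R)\rtimes\Gamma'$ with finite index, for some integer
$r\ge1$ and some lattice $\Gamma'\subset\Gamma$. Since $R^{\Gamma'}=0$,
Theorem~\ref{thm:twist} applied to $\Gamma'$ and $r\Lambda$ shows that
this group has no crystallographic action.

The action on $R$ is semisimple, so the unipotent radical of the hull of
$\Delta_R$ is $(V\oplus V)\rtimes H$. It acts simply transitively on the
product of $V$ with the affine model of $V\rtimes H$.
\end{proof}

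\subsection*{Remarks}
A closed affine manifold with nilpotent holonomy and parallel volume is
complete \cite{FGH}. So the manifold of Corollary~\ref{cor:double} has no
affine structure with parallel volume. We do not know whether it has an
incomplete affine structure.

Over Benoist's nilmanifold, the bundle $\hat M\to M$ of
Theorem~\ref{thm:retract} can be taken to be a torus bundle, by
Lemma~\ref{lem:torus}. In general the proof produces one layer of tori for
each term of the derived series of $U$. We do not know whether $\Lambda$
can always be chosen abelian.

\end{document}
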